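\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Complete devil's staircases at every coupling for Frenkel-Kontorova models on Sturmian quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean spacing of the ground states of a Frenkel-Kontorova chain is a monotone function of the natural length of its springs. On a smooth periodic substrate, KAM theory gives this devil's staircase an absolutely continuous part at weak coupling. We show that Sturmian quasicrystals behave differently. For any short-range potential, an absolutely continuous part forces a positive area of calibrated configurations to be unaffected by a phason flip of the substrate. We deduce that, for cosine wells on any Sturmian quasicrystal, the staircase is complete (singular continuous) at every coupling, for all mean spacings below the geometric mean of the two tile lengths. For a generic smooth impurity profile, it is complete on the whole line at every nonzero coupling. No arithmetic condition is needed.

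\medskip\noindent\textbf{Mathematical subject classification:} 37B52, 37E40, 37J51, 52C23
\end{abstract}

\section{Introduction}

A {\it configuration} $\{x_k\}_{k\in\Z}$ lists the positions of a chain of atoms on the real line. In the Frenkel-Kontorova model with natural length $\lambda$ and substrate potential $V$, two neighbors contribute the energy
\[
E_\lambda(x,y):=\tfrac12(y-x-\lambda)^2+V(x).
\]
Write $E_\lambda(x_0,\ldots,x_N)$ for the sum over consecutive pairs. The {\it ground energy} is
\[
\bar E(\lambda):=\lim_{N\to+\infty}\ \inf_{x_0,\ldots,x_N}\frac1N E_\lambda(x_0,\ldots,x_N).
\]
Following Garibaldi, Petite and Thieullen \cite{GPT}, a configuration is {\it calibrated} if each of its segments minimizes $E_\lambda(x_0,\ldots,x_N)-N\bar E(\lambda)$ among all finite configurations with the same endpoints, whatever their number of atoms.

The function $\bar E(\lambda)-\lambda^2/2$ is concave, so the {\it rotation number}
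\[
\rho(\lambda):=\lambda-\bar E'(\lambda)
\]
is nondecreasing. It is the mean spacing of the ground states, and its graph is Aubry's {\it devil's staircase} \cite{Aubry}. The staircase is {\it complete} on an interval if $\rho$ is continuous and nonconstant there and $\rho'=0$ almost everywhere.

For a smooth periodic potential, completeness depends on the coupling. Aubry established it for the standard model at strong coupling. Shi and Xue \cite{ShiXue} recently proved it whenever the minimizers are uniformly hyperbolic. They also showed that it fails in the presence of a positive measure set of KAM circles, hence at weak coupling. KAM theory applies to analytic quasi-periodic potentials as well \cite{SuLlave}.

On quasicrystals, the theory has concentrated on existence and classification. Gambaudo, Guiraud and Petite \cite{GGP} extended the results of Aubry and Le Daeron \cite{ALD} on rotation numbers. Calibrated configurations were constructed in \cite{GPT}, and weak KAM solutions were classified in \cite{GPT2}. Further equilibria were obtained in \cite{Trevino,DuSu}. We know of no earlier result on the nature of the staircase in this setting. We show that it can be complete however weak and however smooth the potential is.

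\begin{definition}
Fix an irrational $\alpha\in(0,1)$ and two distinct lengths $\ell_0,\ell_1>0$. For $\theta\in\R/\Z$, let $s_j(\theta)=1$ if $\theta+j\alpha\in[1-\alpha,1)$ modulo $1$, and $s_j(\theta)=0$ otherwise.
\begin{enumerate}
\item The Sturmian quasicrystal $\omega(\theta)$ is the set $\{p_j(\theta)\}_{j\in\Z}$ with $p_0=0$ and $p_{j+1}-p_j=\ell_{s_j(\theta)}$. The intervals $[p_j,p_{j+1}]$ are its tiles. The hull $\Omega$ is the closure of its orbit under the translations $\tau_t(\omega)=\omega-t$.
\item A continuous $V:\Omega\to\R$ defines the potentials $V_\omega(x):=V(\tau_x(\omega))$. It is short-range if $V_\omega$ has a Lipschitz derivative and $V_\omega(x)$ depends only on $(\omega-x)\cap[-R_0,R_0]$, for some $R_0$.
\end{enumerate}
\end{definition}

Short-range potentials are strongly equivariant in the sense of \cite{GGP,GPT}. The ground energy, and therefore $\rho$, does not depend on $\omega$ \cite{GPT}. We have two families in mind.

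\begin{example}\label{ex:wells}
Let $U\geq0$ be a real entire function with smallest period $1$ and $U(0)=0$, and let $K_0,K_1>0$. On a tile $[p,p+\ell_i]$, put
\[
V_\omega(x)=K_i\,U\big((x-p)/\ell_i\big).
\]
The choice $U(x)=1-\cos2\pi x$, $\alpha=(\sqrt5-1)/2$ gives cosine wells on the Fibonacci quasicrystal. The choice $U(x)=\sin^{2r}\pi x$ gives potentials of class $C^{2r-1}$.
\end{example}

\begin{example}
Identical impurities with a rapidly decreasing profile $g$ create the potential $V^g_\omega(x):=\sum_{p\in\omega}g(x-p)$.
\end{example}

The hull contains two sets $\omega_+$ and $\omega_-$ that differ by a single {\it phason flip}. Both contain $0$ and $\ell_0+\ell_1$, and the point $\ell_0$ of $\omega_+$ is replaced by $\ell_1$ in $\omega_-$. An {\it equilibrium} in $\omega$ is a solution of
\begin{equation}\label{eq:EL}
x_{k+1}-2x_k+x_{k-1}=V_\omega'(x_k).
\end{equation}
It is determined by $(x_0,x_1)$, and the map $(x_{k-1},x_k)\mapsto(x_k,x_{k+1})$ preserves area.

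\begin{definition}
An equilibrium in $\omega_+$ is blind if it agrees with an equilibrium in $\omega_-$ at all but finitely many indices.
\end{definition}

Blindness involves only finitely many iterations of \eqref{eq:EL}. Our first result shows that this local condition controls the absolutely continuous part of the staircase.

\begin{theorem}\label{thm:main}
Let $V$ be a short-range potential. Then $\rho$ is continuous. Let $B\subset(0,+\infty)$ be a compact set at each point of which $\rho$ has a finite positive derivative. Consider the increasing blind configurations that are calibrated in $\omega_+$ for some $\lambda\in B$, indexed so that $x_0<0\leq x_1$. Then the pairs $(x_0,x_1)$ fill an area at least
\[
\int_B\rho(\lambda)\,d\lambda .
\]
\end{theorem}

Equality holds for $V=0$. In the two examples, the theorem yields completeness.

\begin{theorem}\label{thm:wells}
In example \ref{ex:wells}, for all $\alpha,\ell_0,\ell_1,U$ and all couplings $K_0,K_1>0$, the staircase is complete on the interval
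\[
\big\{\lambda:\ |\rho(\lambda)|<\sqrt{\ell_0\ell_1}\ \text{ or }\ |\lambda|<\sqrt{2\ell_0\ell_1}\,\big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:generic}
For all $\alpha,\ell_0,\ell_1$, there is a dense $G_\delta$ set of profiles $g$ in the Schwartz space such that, for every $K\neq0$, the staircase of $KV^g$ is complete on $\R$.
\end{theorem}

Two questions remain open. The restriction on $\lambda$ in theorem \ref{thm:wells} prevents the chain from jumping over the flipped tiles, and we do not know whether it can be removed. Also, completeness is meant in the sense above, as in \cite{Aubry,ShiXue}; we do not prove that the plateaus of $\rho$ have full measure.

These results are nonlinear counterparts of Kotani's theorem that aperiodic Jacobi matrices with finitely many values have no absolutely continuous spectrum \cite{Kotani}; see also \cite{Suto,BIST} for the Sturmian case. From Kotani we borrow the principle that absolute continuity makes the future depend on the past. His analytic tools have no analogue here, and we replace them by area preservation and by a blow-up argument that exploits the low complexity of the substrate.

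Section \ref{sec:cal} sets up calibrated configurations at a fixed chemical potential. Section \ref{sec:sturm} recalls what we need about Sturmian quasicrystals and relates $\rho$ to the density of atoms. Section \ref{sec:phase} is the core of the paper. It shows that, where the density has a positive derivative, calibrated configurations fill the largest possible area. The three theorems are proved in section \ref{sec:proofs}.

\section{Calibrated configurations}\label{sec:cal}

Until the proof of theorem \ref{thm:generic}, $V$ is short-range. We put $E(x,y):=\frac12(y-x)^2+V_\omega(x)$ and consider a {\it chemical potential} $\mu<\min V$. The constants $C,\delta,\Delta$ and the terms $O(1)$ are uniform in $\omega$, and uniform for $\mu$ in a compact set. The material of this section is essentially classical; compare \cite{GGP,GPT,GPT2,AZ}.

\subsection{Geodesics}

The Ma\~n\'e potential at the level $\mu$ is
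\[
S_\mu(x,y):=\inf_{N\geq1}\ \inf_{x=x_0,\ldots,x_N=y}\big[E(x_0,\ldots,x_N)-N\mu\big].
\]
Each pair costs at least $\min V-\mu>0$, so the infimum is attained. A minimizer satisfies \eqref{eq:EL} at its interior points. Deleting an interior point, or inserting a point $z$, shows that
\begin{align}
(x_k-x_{k-1})(x_{k+1}-x_k)&\geq V_\omega(x_k)-\mu,\label{eq:delete}\\
(z-x_k)(x_{k+1}-z)&\leq V_\omega(z)-\mu.\label{eq:insert}
\end{align}
Hence a minimizer with $x\neq y$ is strictly monotone. Its jumps are at most $2\sqrt{\max V-\mu}\leq\Delta$, and at least some $\delta>0$ if $N\geq2$. It follows that $S_\mu$ is uniformly Lipschitz and that, for $x<y$, $S_\mu(x,y)$ depends only on $V_\omega$ on $[x,y]$.

A {\it $\mu$-geodesic} is an increasing sequence, finite or not, all of whose segments realize $S_\mu$. A pair of consecutive points is a {\it step}. A {\it $\mu$-ray} is a $\mu$-geodesic indexed by $k\leq0$. Limits of geodesics are geodesics, even when $\omega$ and $\mu$ vary. Aubry's crossing lemma takes the form
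\begin{equation}\label{eq:cross}
E(x,y')+E(x',y)-E(x,y)-E(x',y')=(x-x')(y-y').
\end{equation}

Let $N_\mu(a,b)$ be the least number of steps of a $\mu$-geodesic from $a$ to $b>a$. The function $\mu\mapsto S_\mu(a,b)$ is concave, and $-N_\mu(a,b)$ is a supergradient. So $N_\mu(a,b)$ is nondecreasing in $\mu$.

\begin{lemma}\label{lem:count}
A $\mu$-geodesic that starts in $(-\infty,a]$ and ends in $[b,+\infty)$ has $N_\mu(a,b)+O(1)$ points in $[a,b]$. Both $F=N_\mu$ and $F=S_\mu$ satisfy $F(a,c)=F(a,b)+F(b,c)+O(1)$ for $a<b<c$.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'$ be two such geodesics. Suppose that two steps of $\gamma'$ each contain a step of $\gamma$ in their interior. Exchange the parts of $\gamma$ and $\gamma'$ lying between these two places. The total number of steps is unchanged and, by \eqref{eq:cross}, the total energy decreases, which is impossible. So every step of $\gamma'$, with at most one exception, has at most one point of $\gamma$ in its interior. The exception contains $O(1)$ points.

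Suppose that $\gamma$ and $\gamma'$ share points $z<z'$, with $z$ interior to $\gamma'$. Substituting the part of $\gamma$ between them into $\gamma'$ gives a geodesic. By \eqref{eq:EL} at $z$, the two geodesics then coincide on their common range. Otherwise they share at most two points.

In all cases $\#(\gamma\cap[a,b])\leq\#(\gamma'\cap[a,b])+C$, and the roles are symmetric. This proves the first claim and the additivity of $N_\mu$. That of $S_\mu$ holds because a geodesic from $a$ to $c$ passes within $\Delta$ of $b$.
\end{proof}

\subsection{Weak KAM solutions}

A {\it $\mu$-solution} is a function $u:\R\to\R$ such that
\begin{equation}\label{eq:sub}
\forall\,x,y\in\R,\quad u(y)-u(x)\leq E(x,y)-\mu,
\end{equation}
and every $y$ is the last point of a $\mu$-ray along which equality holds. We call such a ray a {\it $u$-ray}. Solutions are uniformly Lipschitz, and limits of solutions are solutions. For $a<b$,
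\begin{equation}\label{eq:lax}
u(b)=\min_{a-\Delta\leq x\leq a}\big[u(x)+S_\mu(x,b)\big]=u(a)+S_\mu(a,b)+O(1).
\end{equation}
Rays exist, as limits of long geodesics. Any ray $\{x_k\}_{k\leq0}$ is a $u$-ray for its {\it Busemann solutions}, which are the limit points of $S_\mu(x_k,\cdot)-S_\mu(x_k,0)$ as $k\to-\infty$.

If equality holds in \eqref{eq:sub}, we call $x$ a {\it predecessor} of $y$. Then $(x,y)$ is the last step of a $u$-ray. By \eqref{eq:cross}, predecessors are ordered like the points themselves, so only countably many points have several predecessors. By \eqref{eq:EL}, a point that is itself a predecessor has a single predecessor, and it precedes a single point.

\begin{lemma}\label{lem:compare}
Let $u$ be a $\mu$-solution in $\omega$, let $u'$ be a $\mu'$-solution in $\omega'$, and put $d=u-u'$. Assume that $V_\omega=V_{\omega'}$ on $[a,b]$.
\begin{enumerate}
\item If $(x,y)$ is a step of a $u$-ray in $[a,b]$, then $d(y)-d(x)\geq\mu'-\mu$. Equality holds only if it is also a step of a $u'$-ray.
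\item Let $a\leq y<y'\leq b$. Let $\{x_k\}$ be a $u$-ray ending at $y'$ and $\{x'_k\}$ a $u'$-ray ending at $y$. If $a\leq x_{-j}\leq x'_{-j}$ for some $j$, then $d(y)\leq d(y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is \eqref{eq:sub} for $u'$. For item 2, take the smallest such $j$. By \eqref{eq:sub},
\begin{align*}
u(y)&\leq u(x_{-j})+E(x_{-j},x'_{-j+1},\ldots,x'_0)-j\mu,\\
u'(y')&\leq u'(x'_{-j})+E(x'_{-j},x_{-j+1},\ldots,x_0)-j\mu'.
\end{align*}
By \eqref{eq:cross}, the sum of the right hand sides is at most $u(y')+u'(y)$.
\end{proof}

\section{Backgrounds on Sturmian quasicrystals and the density of atoms}\label{sec:sturm}

\subsection{Sturmian quasicrystals}

\paragraph{Hull.}
The flow $\tau$ on $\Omega$ is minimal and uniquely ergodic (see \cite{GGP,GPT}). Let $\bar\ell:=(1-\alpha)\ell_0+\alpha\ell_1$. In the coordinates $\tau_t(\omega(\theta))$, $0\leq t<p_1(\theta)$, the invariant measure is $\nu=d\theta\,dt/\bar\ell$. Any $j$ consecutive tiles have total length $j\bar\ell+O(1)$.

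\paragraph{Phason flips.}
The map $\theta\mapsto\omega(\theta)$ is continuous outside $\Z\alpha$. When $\theta$ crosses $-j\alpha$ from left to right, the word $s_{j-1}s_j$ changes from $01$ to $10$. The other letters have equal one-sided limits. So the left and right limits of $\omega(\theta)$, translated by $-p_{j-1}$, are $\omega_+$ and $\omega_-$.

\paragraph{Convergents.}
Let $q_k$ be the denominators of the convergents of $\alpha$, and put $L_k:=q_k\bar\ell$. Any $q_k$ consecutive points of an orbit of the rotation are $1/(2q_k)$-separated and leave gaps shorter than $2/q_k$.

The points $-j\alpha$, $0\leq j<q_k$, have the same cyclic order as for the $k$-th convergent. The words $s_0(\theta)\cdots s_{q_k-2}(\theta)$ are therefore factors of a single periodic sequence of period $q_k$. In particular, {\it any two words of length $q_k$ that occur in $\Omega$ have the forms $vw$ and $wv$, up to a bounded number of letters}.

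\subsection{Density and rotation number}

The next lemma is an inequality of Denjoy-Koksma type.

\begin{lemma}\label{lem:density}
As $b-a\to+\infty$, the ratios $N_\mu(a,b)/(b-a)$ and $S_\mu(a,b)/(b-a)$ converge, uniformly in $a$ and $\omega$, to limits $n(\mu)>0$ and $P(\mu)$. The density $n$ is continuous and nondecreasing, and $P'=-n$. Moreover,
\begin{equation}\label{eq:DK}
\forall\,a,\omega,k,\quad |N_\mu(a,a+L_k)-n(\mu)L_k|\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be $N_\mu$ or $S_\mu$. By lemma \ref{lem:count} and the finite range of $V$, the word of tiles in $[a,b]$ determines $F(a,b)$ up to $O(1)$. By the last remark of the previous subsection and by additivity, $F$ takes the same value $F_k$, up to $O(1)$, on all intervals of length $L_k$. Cutting $[a,b]$ into such intervals gives
\[
\frac{F(a,b)}{b-a}=\frac{F_k}{L_k}+O\Big(\frac1{L_k}\Big)+O\Big(\frac{L_k}{b-a}\Big).
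\]
This proves the convergence and \eqref{eq:DK}. The one-sided limits of $N_\mu(0,L_k)$ in $\mu$ count the steps of $\mu$-geodesics, so they differ by $O(1)$. Thus $n$ has no jump. Finally, $P'=-n$ follows from $\partial_\mu S_\mu=-N_\mu$.
\end{proof}

\begin{proposition}\label{prop:rho}
The function $\rho$ is odd and continuous, and it vanishes on an interval $[-\lambda_*,\lambda_*]$, $\lambda_*\geq0$. The map $P$ is a decreasing diffeomorphism from $(-\infty,\min V)$ onto $(\lambda_*,+\infty)$. For $\lambda=P(\mu)$,
\[
\mu=\bar E(\lambda)-\frac{\lambda^2}2,\qquad \rho(\lambda)=\frac1{n(\mu)},\qquad \min V-\mu\leq\frac{\lambda^2}2,
\]
and the increasing calibrated configurations of $E_\lambda$ are the bi-infinite $\mu$-geodesics.
\end{proposition}

\begin{proof}
A step of length $l$ costs at least $l\sqrt{2(\min V-\mu)}$. This gives the inequality, and it shows that $P$ is a diffeomorphism onto some $(\lambda_*,+\infty)$.

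Let $\lambda=P(\mu)$ and let $u$ be a $\mu$-solution. By \eqref{eq:lax}, $u(x)-\lambda x$ has sublinear increments. By \eqref{eq:sub}, the mean of $E(x,y)-\lambda(y-x)$ along long configurations of bounded mean energy is asymptotically at least $\mu$. Equality holds along rays. So $f(\lambda):=\bar E(\lambda)-\lambda^2/2$ equals $\mu$, and $\rho=-f'=1/n$. The claim on calibrated configurations follows from $E_\lambda(x,y)-\bar E(\lambda)=E(x,y)-\mu-\lambda(y-x)$.

The function $f$ is concave. It is even, as one sees by reversing configurations. It is at most $\min V$ and tends to $\min V$ at $\lambda_*$. Hence it is constant on $[-\lambda_*,\lambda_*]$.

It remains to see that $n(\mu)\to+\infty$ as $\epsilon:=\min V-\mu\to0$. The minimum points of $V_\omega$ are relatively dense. Let $z_0$ be one of them, and let $l$ be the length of a step containing it. Apply \eqref{eq:insert} at distance $\eta l$ from $z_0$, toward the farther endpoint. For a small fixed $\eta$ we get $(\eta/4-C\eta^2)l^2\leq\epsilon$, so $l=O(\sqrt\epsilon)$, with constants independent of $\epsilon$. The constant sequence $z_0$ solves the Lipschitz recurrence \eqref{eq:EL}. The geodesic therefore stays within distance $1$ of $z_0$ for a number of steps at least proportional to $\log(1/\epsilon)$.
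\end{proof}

\section{The phase and the area of calibrated configurations}\label{sec:phase}

In this section $M\subset(-\infty,\min V)$ is a compact set of positive measure without isolated points. We assume that $n$ has a finite positive derivative at each point of $M$, and that $n|_M$ is Lipschitz. In particular, $n$ takes its value at a point of $M$ nowhere else.

\subsection{The phase function}

\begin{lemma}\label{lem:unique}
For $\mu\in M$ there is a unique $\mu$-solution $u_\mu^\omega$ with $u_\mu^\omega(0)=0$. It is continuous in $(\mu,\omega,x)$, every $\mu$-ray is a $u^\omega_\mu$-ray, and
\[
u^\omega_\mu(t+x)=u^\omega_\mu(t)+u_\mu^{\tau_t(\omega)}(x).
\]
If $V_\omega=V_{\omega'}$ on $(-\infty,b]$, then $u^\omega_\mu-u^{\omega'}_\mu$ is constant there.

For $\mu<\mu'$ in $M$, the function $u_\mu-u_{\mu'}$ is nondecreasing. Every $\mu$-predecessor of a point is smaller than every $\mu'$-predecessor of that point. For $t>0$,
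\begin{equation}\label{eq:slope}
u_\mu(t)-u_{\mu'}(t)=\int_\mu^{\mu'}N_s(0,t)\,ds+O(\mu'-\mu).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu\in M$ and $\mu'>\mu$. Let $u,u'$ be any solutions at these levels, and put $d=u-u'$. Since $n(\mu)<n(\mu')$, item 2 of lemma \ref{lem:compare} applies to all $y<y'$, so $d$ is nondecreasing. By item 1, $d$ increases by at most $\mu'-\mu$ along each step of a $u'$-ray. Thus
\begin{equation}\label{eq:lip}
0\leq d(y')-d(y)\leq C(\mu'-\mu)(1+y'-y).
\end{equation}
Letting $\mu'\to\mu$ proves uniqueness. Continuity and the cocycle relation follow. The statements on rays and on $(-\infty,b]$ follow by considering Busemann solutions. Formula \eqref{eq:slope} follows from \eqref{eq:lax}, \eqref{eq:lip} and lemma \ref{lem:count}.

Let $x$ and $x'$ be predecessors of $y$ for $u$ and $u'$. Then $d(y)-d(x)\geq\mu'-\mu\geq d(y)-d(x')$. The first inequality is strict, since otherwise a $\mu$-ray and a $\mu'$-ray would coincide by \eqref{eq:EL}. Hence $x<x'$.
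\end{proof}

We extend $\mu\mapsto u_\mu^\omega$ affinely across the gaps of $M$. This preserves \eqref{eq:sub}, \eqref{eq:lip} and the cocycle relation. For each $\omega$ and almost every $\mu$, the derivative
\[
\Psi^\omega_\mu(x):=-\partial_\mu u^\omega_\mu(x)
\]
exists at all rational $x$. It extends to a nondecreasing function on $\R$, which we call the {\it phase}. By monotonicity, the formula remains valid at every continuity point of $\Psi^\omega_\mu$. We write $m^\omega_\mu$ for the Stieltjes measure of the phase.

Let $X_\mu(\omega)$ be the union of the bi-infinite $\mu$-geodesics. It is closed and nonempty. Each of its points has a unique predecessor, and the predecessor map is an increasing bijection of $X_\mu(\omega)$.

\begin{lemma}\label{lem:phase}
If $(x,y)$ is a step of a bi-infinite $\mu$-geodesic, then $\Psi_\mu(y\pm)=\Psi_\mu(x\pm)+1$. In particular, $m_\mu([x,y))=1$.
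\end{lemma}

\begin{proof}
Let $y'$ be a continuity point and $x'$ a predecessor of $y'$. By \eqref{eq:sub}, the function $s\mapsto u_s(y')-u_s(x')+s$ is maximal at $s=\mu$. Its one-sided difference quotients give $\Psi_\mu(x'-)\leq\Psi_\mu(y')-1\leq\Psi_\mu(x'+)$. When $y'$ tends to $y$ strictly from one side, $x'$ tends to $x$ strictly from the same side.
\end{proof}

\subsection{Area}

Consider the $\mu$-geodesics in $\omega$ with $\mu\in M$. We define three closed subsets of $\R^2$:
\begin{itemize}
\item[--] $\mathcal R^-(\omega)$, the last steps of rays;
\item[--] $\mathcal R^+(\omega)$, the first steps of geodesics indexed by $k\geq0$;
\item[--] $\mathcal B(\omega)\subset\mathcal R^-(\omega)\cap\mathcal R^+(\omega)$, the steps of bi-infinite geodesics.
\end{itemize}
In each case the step determines the geodesic by \eqref{eq:EL}. It therefore determines the density and the value $\mu\in M$, which we call its {\it label}.

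\begin{lemma}\label{lem:area}
The area $\mathsf A$ of $\mathcal B(\omega)\cap\{x<0\leq y\}$ does not depend on $\omega$. The sets $\mathcal R^\pm(\omega)\setminus\mathcal B(\omega)$ have zero area.
\end{lemma}

\begin{proof}
Let $A(\omega)$ be the area of the bounded set $\mathcal R^-(\omega)\cap\{x<0\leq y\}$. Limits of rays are rays, so $A$ is upper semi-continuous.

For $t>0$, send the last step of a ray, assumed to cross $t$, to the step of that ray that crosses $0$. This map is injective and preserves area, by \eqref{eq:EL}. So $A(\tau_t(\omega))\leq A(\omega)$. Given $\omega'$, minimality provides $t_j\to-\infty$ with $\tau_{t_j}(\omega)\to\omega'$. Then
\[
A(\omega)\leq\limsup_j A(\tau_{t_j}(\omega))\leq A(\omega').
\]
Hence $A$ is constant, and the above maps are onto up to null sets. Almost every step of $\mathcal R^-(\omega)$ crossing $0$ thus extends to a bi-infinite geodesic. The same is true at every rational point in place of $0$. The argument for $\mathcal R^+$ is symmetric.
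\end{proof}

For $\mu\in M$, let $\xi_y(\mu)$ be the largest $\mu$-predecessor of $y$, and extend $\xi_y$ affinely across the gaps of $M$. By lemma \ref{lem:unique}, $\xi_y$ is strictly increasing. It is continuous at $\mu\in M$ if $y$ has a unique $\mu$-predecessor.

\begin{lemma}\label{lem:flux}
Fix $\omega$. The map $(x,y)\mapsto(y,\text{label})$ sends the area on $\mathcal B(\omega)$ to the measure $\mathbf 1_{X_\mu}(y)\,m_\mu(dy)\,d\mu$ on $\R\times M$. For almost every $\mu\in M$, the measure $m_\mu$ is carried by $X_\mu$ together with a countable set. Moreover,
\begin{equation}\label{eq:areaformula}
\mathsf A=\int_M m_\mu\big(X_\mu\cap[y_0,y_1)\big)\,d\mu,
\end{equation}
where $y_0=\min(X_\mu\cap[0,+\infty))$ and $y_1$ is the point that $y_0$ precedes.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:sub} is an equality at predecessors, so $\partial_yu_\mu(y)=y-\xi_y(\mu)$ almost everywhere. Taking the mixed derivative in the sense of distributions, we get
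\begin{equation}\label{eq:mixed}
m_\mu(dy)\,d\mu=dy\otimes d\xi_y(\mu).
\end{equation}
Restrict this measure to the pairs $(y,\mu)\in\R\times M$ for which $y$ has a unique predecessor. For fixed $\mu$, this removes countably many $y$. Since $\xi_y$ is continuous at these pairs, the restriction is the image of the area on the corresponding set of steps $(\xi_y(\mu),y)$. That set lies between $\mathcal B(\omega)$ and $\mathcal R^-(\omega)$, so lemma \ref{lem:area} gives the first two claims. For the last one, a point $y\in X_\mu$ ends a step with $x<0\leq y$ exactly when $y_0\leq y<y_1$.
\end{proof}

\begin{lemma}\label{lem:ac}
For $\nu$-almost every $\omega$ and almost every $\mu\in M$, the phase is continuous at every point of $X_\mu(\omega)$.
\end{lemma}

\begin{proof}
Let $\mu\neq\mu'$ be in $M$, let $\{x_k\}$ be a bi-infinite $\mu$-geodesic, and put
\[
Q_k:=E(x_k,x_{k+1})-\mu'-u_{\mu'}(x_{k+1})+u_{\mu'}(x_k)\geq0.
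\]
The sum of the $Q_k$ per unit length tends to $P(\mu)-P(\mu')-(\mu'-\mu)n(\mu)$. This is at most $C(\mu'-\mu)^2$, because $n$ is monotone and $n|_M$ is Lipschitz.

Let $x'=\xi_{x_k}(\mu')$. By \eqref{eq:sub}, the function
\[
z\mapsto u_{\mu'}(x')+E(x',z,x_{k+1})-2\mu'-u_{\mu'}(x_{k+1})
\]
is nonnegative, and its derivative is uniformly Lipschitz. At $z=x_k$ its value is $Q_k$, and its derivative is $x_{k-1}-x'$ by \eqref{eq:EL}. Hence
\[
|\xi_{x_k}(\mu')-\xi_{x_k}(\mu)|^2\leq CQ_k .
\]

Choose Borel maps $\mu\mapsto\mu_j\in M\setminus\{\mu\}$ with $\mu_j\to\mu$. For a step $(x,y)\in\mathcal B(\omega)$ with label $\mu$, put
\[
F_j:=\Big(\frac{\xi_y(\mu_j)-\xi_y(\mu)}{\mu_j-\mu}\Big)^2 .
\]
We have shown that the mean of $F_j$ along every geodesic is at most $C$. Represent a pair formed by an environment and a geodesic by $\omega$ and the step crossing $0$. Translations preserve the finite measure $\nu\otimes\text{area}$ on these pairs. By Birkhoff's theorem, $\int F_j\leq C$. By Fatou's lemma, $\liminf_jF_j<+\infty$ almost everywhere. By translation, this holds for almost every $\omega$ and almost every step of $\mathcal B(\omega)$.

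The singular continuous part of $d\xi_y$ is carried by the points where $\xi_y'=+\infty$, by de la Vall\'ee Poussin's theorem \cite[chapter IV]{Saks}. By lemma \ref{lem:flux} and \eqref{eq:mixed}, the measure $\mathbf 1_{X_\mu}m_\mu(dy)\,d\mu$ is therefore absolutely continuous. So $m_\mu$ has no atom in $X_\mu$, for almost every $\mu$.
\end{proof}

\subsection{The phase has no jumps}

By \eqref{eq:areaformula} and lemma \ref{lem:phase}, $\mathsf A\leq|M|$. We now prove equality. The idea is that a jump of the phase would make $P$ asymptotically piecewise affine at the scale $1/L_k$.

\begin{proposition}\label{prop:full}
We have $\mathsf A=|M|$. For every $\omega$ and almost every $\mu\in M$, the measure $m^\omega_\mu$ is carried by $X_\mu(\omega)$.
\end{proposition}

\begin{proof}
It is enough to show that $\Psi^\omega_\mu$ is continuous for almost every $(\omega,\mu)\in\Omega\times M$. Indeed, lemmas \ref{lem:phase} and \ref{lem:flux} then give $\mathsf A=|M|$. For an arbitrary $\omega$ and almost every $\mu$, formula \eqref{eq:areaformula} then shows that the gaps of $X_\mu$ in $[y_0,y_1)$ have no mass. By lemma \ref{lem:phase}, no gap has mass.

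We write $u^\theta$ for $u^{\omega(\theta)}$. If the claim fails, Fubini's theorem and lemma \ref{lem:ac} provide a density point $\mu_0$ of $M$ and a set $G$ of parameters $\theta$, of positive measure, with the following property. For $\theta\in G$, the phase $\Psi^\theta_{\mu_0}$ is defined, is continuous at the points of $X_{\mu_0}(\omega(\theta))$, and has a jump somewhere.

By the theorems of Egorov and Lusin, we may shrink $G$ so that, for each rational $x$, the difference quotients defining $\Psi^\theta_{\mu_0}(x)$ converge uniformly on $G$ to a continuous function of $\theta$. Fix a density point $\theta_0\in G\setminus\Z\alpha$ of $G$, and put
\[
\Psi:=\Psi^{\theta_0}_{\mu_0},\qquad X:=X_{\mu_0}(\omega(\theta_0)),\qquad \kappa:=n'(\mu_0)>0.
\]
We pass to subsequences in $k$ without changing notation.

\medskip\noindent{\it Step 1. Rescaling.}
Let $I_k$ be the arc of length $4/q_k$ centered at $\theta_0$. Each $\theta\in I_k$ first returns to $I_k$ at a point $\hat\theta$, after at most $q_k$ iterations. Thus $\omega(\hat\theta)=\tau_t(\omega(\theta))$ with $t=t(\theta)\leq L_k+O(1)$, and $\min_{I_k}t\to+\infty$.

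By the separation of orbits, $I_k$ splits into a bounded number of arcs on which the return time and the letters $s_j$, $|j|\leq3q_k$, are constant. We call these arcs {\it cells}. We say that $\theta\in I_k$ is {\it good} if $\theta$ and $\hat\theta$ lie in $G$. The proportion of good points tends to $1$.

Abbreviate $u^\theta_{\mu_0+\sigma/L_k}$ by $u^\theta_{[\sigma]}$. Let $\theta_k\in G\cap I_k$, $\sigma_k\to\sigma$ and $x_k\to x$, where $\Psi$ is continuous at $x$. The choice of $G$ and monotonicity in $x$ give
\begin{equation}\label{eq:linear}
L_k\big(u^{\theta_k}_{[\sigma_k]}-u^{\theta_k}_{[0]}\big)(x_k)\longrightarrow-\sigma\Psi(x).
\end{equation}
For $\theta\in I_k$ and $\sigma\in[0,1]$, define
\[
\Gamma_k^\theta(\sigma):=L_k\big(u^\theta_{[\sigma]}-u^\theta_{[0]}\big)(t)+\sigma N_{\mu_0}(0,t),\qquad t=t(\theta).
\]
For $0\leq\mu-\mu_0\leq2/L_k$, monotonicity, additivity and \eqref{eq:DK} give
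\[
0\leq N_\mu(0,t)-N_{\mu_0}(0,t)\leq N_\mu(0,2L_k)-N_{\mu_0}(0,2L_k)+C=O(1).
\]
By \eqref{eq:slope}, the functions $\Gamma^\theta_k$ are uniformly Lipschitz. They vanish at $0$.

\medskip\noindent{\it Step 2. The limit slopes are quantized.}
By lemma \ref{lem:phase}, $\Psi(X)$ is invariant under integer translations, and its projection $Y\subset\R/\Z$ is compact. Since $\Psi$ has a jump, $Y$ is not the whole circle. The set $H:=\{\phi:Y-\phi\subset Y\}$ is a closed subsemigroup of the circle, hence a subgroup. It is proper, so it is finite.

Let $\theta_k\in I_k$ be good, and suppose that $\Gamma_k^{\theta_k}\to\Gamma$ uniformly. Let $\sigma\in(0,1)$ be a point of differentiability of $\Gamma$. Since $\mu_0$ is a density point, we may choose $\sigma_k\to\sigma$ with $\mu_0+\sigma_k/L_k\in M$.

Fix $y\in X$. Follow a $u^{\theta_k}_{[\sigma_k]}$-ray backward from $t+y$ until it first reaches a point $x_k\leq0$, after $j_k$ steps. Along a subsequence, the bounded integer $j_k-N_{\mu_0}(0,t)$ is a constant $j$, and $x_k\to x$. The rays converge to a bi-infinite geodesic, so $x\in X$.

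By \eqref{eq:sub}, the function
\[
\sigma'\mapsto u^{\theta_k}_{[\sigma']}(t+y)-u^{\theta_k}_{[\sigma']}(x_k)+j_k\sigma'/L_k
\]
is maximal at $\sigma_k$. Subtract its value at $0$ and multiply by $L_k$. Use the cocycle relation, and \eqref{eq:linear} for both $\theta_k$ and $\hat\theta_k$. In the limit, $\Gamma(\sigma')-\sigma'(\Psi(y)-\Psi(x)-j)$ is maximal at $\sigma$. Therefore
\begin{equation}\label{eq:shift}
\Psi(x)=\Psi(y)-\Gamma'(\sigma)\pmod 1 .
\end{equation}
Since $y\in X$ is arbitrary, $\Gamma'(\sigma)\in H$ modulo $1$.

\medskip\noindent{\it Step 3. The limit depends only on the cell.}
Let $\theta_k,\vartheta_k$ be good points of a common cell, with $\Gamma_k^{\theta_k}\to\Gamma$ and $\Gamma_k^{\vartheta_k}\to\tilde\Gamma$. We show that $\Gamma=\tilde\Gamma$. Put
\[
D_k:=L_k\big(u^{\theta_k}_{[0]}-u^{\vartheta_k}_{[0]}\big),\qquad \hat D_k:=L_k\big(u^{\hat\theta_k}_{[0]}-u^{\hat\vartheta_k}_{[0]}\big).
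\]
The two potentials agree on $[-2L_k,2L_k]$. Fix a large $R$, and choose $\sigma_k^\pm\to\pm R$ with $\mu_0+\sigma_k^\pm/L_k\in M$. By \eqref{eq:DK}, over a length $L_k$, the rays at these two levels have at least $\kappa R/2-C$ more points, respectively fewer points, than the rays at the level $\mu_0$.

If $R$ is large enough, item 2 of lemma \ref{lem:compare} applies to pairs of points at distance at most $1$. So, on any bounded interval and for large $k$, the functions
\[
u^{\theta_k}_{[\sigma_k^-]}-u^{\vartheta_k}_{[0]}\qquad\text{and}\qquad u^{\vartheta_k}_{[0]}-u^{\theta_k}_{[\sigma_k^+]}
\]
are nondecreasing. The increments of $D_k$ are thus bounded in absolute value by those of $L_k(u^{\theta_k}_{[\sigma_k^-]}-u^{\theta_k}_{[\sigma_k^+]})$. By \eqref{eq:lip}, $D_k$ is locally bounded. By \eqref{eq:linear}, along a subsequence there is a $2R$-Lipschitz function $D$ such that $D_k(x_k)\to D(\Psi(x))$ whenever $x_k\to x\in X$.

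The function $D$ is $1$-periodic on $\Psi(X)$. Indeed, let $y\in X$. Its predecessors for $u_{[0]}^{\theta_k}$ and for $u_{[0]}^{\vartheta_k}$ both converge to its predecessor in $X$. Item 1 of lemma \ref{lem:compare}, applied in both directions, gives $D(\Psi(y))=D(\Psi(y)-1)$. So $D$ is a continuous function on $Y$. In the same way, $\hat D_k$ gives a continuous function $\hat D$ on $Y$. We may also assume that $D_k(t)\to c\in[-\infty,+\infty]$.

Let $\sigma$ be a point of differentiability of $\Gamma$ and $\tilde\Gamma$. By item 1 of lemma \ref{lem:compare}, the function $L_k(u^{\theta_k}_{[\sigma_k]}-u^{\vartheta_k}_{[\sigma_k]})$ is nondecreasing along the ray of step 2, between $x_k$ and $t+y$. It is nonincreasing along the analogous ray for $\vartheta_k$. Pass to the limit using \eqref{eq:linear} and \eqref{eq:shift}. For every $\phi=\Psi(y)\in Y$, we obtain
\[
D\big(\phi-\Gamma'(\sigma)\big)\leq c+\Gamma(\sigma)-\tilde\Gamma(\sigma)+\hat D(\phi)\leq D\big(\phi-\tilde\Gamma'(\sigma)\big).
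\]
In particular $c$ is finite. Both translations preserve $Y$, so taking the maximum over $\phi$ gives
\[
\Gamma(\sigma)-\tilde\Gamma(\sigma)=\max_YD-\max_Y\hat D-c .
\]
Thus $\Gamma-\tilde\Gamma$ is constant. It vanishes at $0$.

\medskip\noindent{\it Step 4. Averaging.}
We may assume that the number of cells is fixed and that their proportions in $I_k$ converge to weights $w_i$. By step 3, if $w_i>0$, we may assume that $\Gamma_k^\theta$ converges to a single function $\Gamma_i$, uniformly over the good points of the $i$-th cell. The mean of $\Gamma_k^\theta$ over $I_k$ then tends to $\sum_iw_i\Gamma_i$. By step 2, the derivative of this sum lies almost everywhere in a countable set.

On the other hand, Kac's formula gives $\int_{I_k}t\,d\theta=\bar\ell$. By the cocycle relation, \eqref{eq:lax} and the ergodic theorem for the return map,
\[
\forall\,\mu\in M,\quad\int_{I_k}u_\mu^\theta(t(\theta))\,d\theta=\bar\ell P(\mu).
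\]
For $\mu_0+\sigma/L_k\in M$, the mean of $\Gamma^\theta_k(\sigma)$ is therefore
\[
\frac{L_k^2}4\big[P(\mu_0+\sigma/L_k)-P(\mu_0)\big]+b_k\sigma=-\frac\kappa8\sigma^2+b_k'\sigma+o(1),
\]
for some constants $b_k,b'_k$. These values of $\sigma$ become dense in $[0,1]$, so $\sum_iw_i\Gamma_i(\sigma)=-\kappa\sigma^2/8+b\sigma$ for some $b$. Since $\kappa>0$, this is a contradiction.
\end{proof}

\section{Blind configurations and complete staircases}\label{sec:proofs}

\subsection{The effect of a phason flip}

We keep the set $M$ of section \ref{sec:phase}. Choose rationals $a<b$ such that $V_{\omega_+}=V_{\omega_-}$ outside $(a,b)$. We renormalize the solutions $u^\pm_\mu$ in $\omega_\pm$ so that they vanish at $a$, and we renormalize their phases $\Psi_\mu^\pm$ accordingly. By lemma \ref{lem:unique}, $d_\mu:=u^+_\mu-u^-_\mu$ vanishes on $(-\infty,a]$. By \eqref{eq:lax} and lemma \ref{lem:count}, it is bounded.

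Let $y_1<y_2<\cdots$ be the points of $\omega_\pm$ in $[\ell_0+\ell_1,+\infty)$. We first show that, seen from far away, a flip costs no energy.

\begin{lemma}\label{lem:flip}
For every $\mu\in M$, we have $\frac1l\sum_{i=1}^ld_\mu(y_i)\to0$ as $l\to+\infty$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. Choose an integer $r$ so that $r$ tiles are longer than $R_0+\Delta+|a|$. By uniform continuity, we may also ask that $|u_\mu^\theta-u_\mu^{\theta'}|\leq\epsilon$ on $[-\Delta,0]$ whenever $s_j(\theta)=s_j(\theta')$ for $-r\leq j<r$.

Consider $f(\theta):=u^\theta_\mu(p_l(\theta))$. The points $-j\alpha$, $-r\leq j\leq l+r$, cut the circle into $l+2r+1$ arcs. On each arc the letters $s_{-r},\ldots,s_{l+r-1}$ are constant. By \eqref{eq:lax}, $f$ varies there by at most $\epsilon$.

At $\theta=-j\alpha$, the left limit of $f$ minus its right limit is $d_\mu(y_{l-j})$ if $r<j<l-r$. It is $O(1)$ for the remaining $O(r)$ values of $j$. The jumps and the increments along the arcs add up to zero around the circle. Hence
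\[
\Big|\sum_{i=1}^ld_\mu(y_i)\Big|\leq(l+2r+1)\epsilon+Cr.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Continuity was shown in proposition \ref{prop:rho}. By that proposition, $B\subset(\lambda_*,+\infty)$, the set $P^{-1}(B)$ has measure $\int_B\rho\,d\lambda$, and $n$ has a finite positive derivative on it. We may assume that this measure is positive. Up to an arbitrarily small measure, $P^{-1}(B)$ then contains a set $M$ as in section \ref{sec:phase}. By proposition \ref{prop:full}, it is enough to show that almost every step of $\mathcal B(\omega_+)$ belongs to a blind geodesic.

\medskip\noindent{\it Part 1.}
The sets $\mathcal R^-(\omega_\pm)$ coincide in $\{y\leq a\}$, and the sets $\mathcal R^+(\omega_\pm)$ coincide in $\{x\geq b\}$, with the same labels. By lemma \ref{lem:area}, the sets $\mathcal B(\omega_\pm)$ coincide in both regions up to zero area. By lemma \ref{lem:flux} and proposition \ref{prop:full}, the measure $m_\mu^{\omega_\pm}(dy)\,d\mu$ is the image of the area on $\mathcal B(\omega_\pm)$. So, for almost every $\mu\in M$, the two measures $m_\mu^{\omega_\pm}$ agree on $(b+\Delta,+\infty)$. On that half-line,
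\[
\Psi^+_\mu-\Psi^-_\mu=c(\mu)
\]
for some constant $c(\mu)$.

\medskip\noindent{\it Part 2.}
We show that $c=0$ almost everywhere. Lines have zero area, so a given $y_i$ is a continuity point of both phases for almost every $\mu\in M$. For large $i$, we get $-\partial_\mu d_\mu(y_i)=c(\mu)$ almost everywhere on $M$.

The counting functions of $\omega_+$ and $\omega_-$ differ by $O(1)$. By \eqref{eq:slope}, the functions $\mu\mapsto d_\mu(y_i)$ are therefore uniformly Lipschitz on the convex hull of $M$. By lemma \ref{lem:flip} and affine interpolation, their Ces\`aro means tend to $0$ there. The derivatives of these means thus tend weakly to $0$. On $M$ they tend to $-c$, so $c=0$.

\medskip\noindent{\it Part 3.}
Almost every step $(x_0,x_1)\in\mathcal B(\omega_+)$ with $x_1\leq a$ extends to a geodesic $\{x_k\}$ in $\omega_+$ and to a geodesic $\{x'_k\}$ in $\omega_-$, with the same label. These agree for $k\leq1$. The two phases agree near $x_0$, so lemma \ref{lem:phase} gives $\Psi^+_\mu(x_k\pm)=\Psi^-_\mu(x'_k\pm)$ for all $k$. By part 2,
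\[
\Psi^+_\mu(x_k\pm)=\Psi^+_\mu(x'_k\pm)\quad\text{for all large }k.
\]
If $x_k\neq x'_k$, then $x_k$ is not an atom of $m_\mu^{\omega_+}$ and lies in the closure of an interval on which $\Psi_\mu^+$ is constant. Such points form a null set for $m_\mu^{\omega_+}$. By lemma \ref{lem:flux} and area preservation, for almost every initial step we have $x_k=x'_k$ for all large $k$.

Every geodesic has a step in $\{y\leq a\}$. By area preservation again, almost every step of $\mathcal B(\omega_+)$ belongs to a blind geodesic.
\end{proof}

\subsection{Anharmonic potentials}

We call a function on an interval {\it piecewise anharmonic} if there is a locally finite set of breakpoints between which it coincides with entire functions, none of them a polynomial of degree at most $2$. The next proof adapts to entire functions the degree growth of compositions of H\'enon maps \cite{FM}.

\begin{proposition}\label{prop:anharmonic}
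Let $V$ be short-range, with $V_{\omega_+}$ and $V_{\omega_-}$ piecewise anharmonic. Assume that $W:=V_{\omega_+}-V_{\omega_-}$ vanishes outside an interval $(a,b)$ and is piecewise anharmonic on $(a,b)$. Then $\rho'(\lambda)=0$ for almost every $\lambda>\lambda_*$ such that all increasing calibrated configurations in $\omega_+$ meet $(a,b)$.
\end{proposition}

\begin{proof}
By theorem \ref{thm:main}, it is enough to show that the increasing blind equilibria that meet $(a,b)$ have zero area. Let $\{x_k\}$ be one of them, indexed so that $x_1$ is its first point in $(a,b)$. Let $\{x'_k\}$ be the associated equilibrium in $\omega_-$. Then $x'_k=x_k$ for $k\leq1$, and also for $k\geq N$, for some $N\geq2$. Moreover, $x_2=x'_2+W'(x_1)$.

Outside a set of zero area, no $x_k$ or $x'_k$ is a breakpoint. There are countably many choices for $N$ and for the pieces visited. Suppose that one choice occurs with positive area, and consider the loop
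\[
(z_0,\ldots,z_{2N}):=(x'_{N+1},x'_N,\ldots,x'_2,x_1,x_2,\ldots,x_{N+1}).
\]
It satisfies $z_{j+1}=f_j(z_j)\pm z_{j-1}$, where the $f_j$ are fixed entire functions and none is affine. So $z_{2N}$ is an entire function of $(z_0,z_1)$. It equals $z_0$ on a subset of $\R^2$ of positive area, hence identically.

Fix $z_0$, regard each $z_j$ as an entire function of $z_1$, and let $T(r,\cdot)$ be the Nevanlinna characteristic. We use the first main theorem \cite{Hayman}: for $z$ entire and nonconstant, $T(r,1/(z-w))=T(r,z)+O(1)$ for every $w\in\mathbb C$.

A nonaffine entire function $f$ takes some value $w$ at two distinct points $w_1,w_2$. The proximity function and the counting function of $1/(f\circ z-w)$ each dominate, up to $O(1)$, the sum of those of $1/(z-w_1)$ and $1/(z-w_2)$. Hence $T(r,f\circ z)\geq2T(r,z)-O(1)$. By induction on $j$,
\[
T(r,z_{j+1})-T(r,z_j)\geq T(r,z_j)-T(r,z_{j-1})-O(1)\geq\log r-O(1).
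\]
So $z_{2N}$ is not constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:wells}]
The potential is short-range, because $U(0)=U'(0)=0$, and it is piecewise anharmonic. Take $(a,b)=(0,\ell_0+\ell_1)$. On each of the three intervals cut out by $\ell_0$ and $\ell_1$, the function $W$ is the difference of two periodic entire functions. Such a difference is bounded on $\R$, so it is anharmonic unless it is constant.

On the two outer intervals, the two functions have different smallest periods, so their difference is not constant. On the middle interval, they are translates by $\min(\ell_0,\ell_1)$ of one function with smallest period $\max(\ell_0,\ell_1)$. Their difference has mean zero and is not identically zero. So $W$ is piecewise anharmonic on $(a,b)$.

Let $\lambda=P(\mu)$, and suppose that a bi-infinite $\mu$-geodesic in $\omega_+$ misses $(a,b)$. Apply \eqref{eq:insert} at $z=\ell_0$, where $V_{\omega_+}=0=\min V$. We get $-\mu\geq\ell_0\ell_1$. By proposition \ref{prop:rho}, $\lambda\geq\sqrt{2\ell_0\ell_1}$. By \eqref{eq:delete}, the product of two consecutive jumps is at least $\ell_0\ell_1$, so $\rho(\lambda)\geq\sqrt{\ell_0\ell_1}$.

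Proposition \ref{prop:anharmonic} therefore applies to all $\lambda>\lambda_*$ in the stated interval. We conclude with proposition \ref{prop:rho}, since $\rho$ is odd, continuous and unbounded, and vanishes on $[-\lambda_*,\lambda_*]$.
\end{proof}

The last proof is a Baire argument in the manner of Simon \cite{Simon}.

\begin{proof}[Proof of theorem \ref{thm:generic}]
For any continuous $V$ on $\Omega$, the concave function $\bar E(\lambda)-\lambda^2/2$ depends on $V$ in a $1$-Lipschitz way for the uniform norm. So $\rho$ is unbounded, and its Stieltjes measure $\varrho_V$ depends continuously on $V$ for the vague topology. For $j\geq1$, put
\[
\chi_j(V):=\max_{|\lambda|\leq j}\varrho_V(\{\lambda\})+\inf_{O\text{ open}}\big[\,|O|+\varrho_V([-j,j]\setminus O)\big].
\]
This quantity is upper semi-continuous in $V$ and nondecreasing in $j$. It vanishes exactly when $\varrho_V$ is singular and has no atom on $[-j,j]$.

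By compactness, the condition
\begin{equation}\label{eq:open}
\chi_j(KV)<1/j\quad\text{for all }K\text{ with }1/j\leq|K|\leq j
\end{equation}
is open in $V$ for the uniform norm. The set $\mathcal U_j$ of Schwartz functions $g$ for which $V^g$ satisfies \eqref{eq:open} is therefore open. Every $g\in\bigcap_j\mathcal U_j$ has the required property, so it remains to show that $\mathcal U_j$ is dense.

Consider a neighborhood in the Schwartz space, given by a ball for a weighted $C^r$ norm with $r\geq2$. This ball, taken among $C^r$ functions, contains a compactly supported piecewise polynomial function $g_1$. Choose $R>\ell_0+\ell_1$ such that $[-R,R]$ contains the support of $g_1$ and
\[
4R^2>2j^2+4j(\osc V^{g_1}+1).
\]
For small $\epsilon>0$, the ball also contains
\[
g_2(x):=g_1(x)+\epsilon e^x\cos^{2r}\Big(\frac{\pi x}{2R}\Big)\mathbf 1_{[-R,R]}(x),
\]
and $\osc V^{g_2}\leq\osc V^{g_1}+1$. The potential $V^{g_2}$ is short-range. Its flip difference $W(x)=g_2(x-\ell_0)-g_2(x-\ell_1)$ vanishes outside $(a,b):=(\min_i\ell_i-R,\max_i\ell_i+R)$.

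Each piece of $V^{g_2}_\omega$, and each piece of $W$ in $(a,b)$, is a polynomial plus $e^x$ times a trigonometric polynomial. Up to a positive factor, the mean of that trigonometric polynomial is a nonempty sum of terms $e^{-p}$ in the first case. In the second case it is $e^{-\ell_0}$, $-e^{-\ell_1}$ or $e^{-\ell_0}-e^{-\ell_1}$. It is never zero, so these functions are piecewise anharmonic.

Let $0<|K|\leq j$ and $\lambda_*<\lambda\leq j$. By \eqref{eq:insert} and proposition \ref{prop:rho}, the jumps of the increasing calibrated configurations of $KV^{g_2}$ are at most
\[
\big(2\lambda^2+4|K|\osc V^{g_2}\big)^{1/2}<2R<b-a .
\]
All these configurations thus meet $(a,b)$. By propositions \ref{prop:rho} and \ref{prop:anharmonic}, $\chi_j(KV^{g_2})=0$. Since \eqref{eq:open} is open, a sufficiently fine mollification of $g_2$ belongs to $\mathcal U_j$ and to the given neighborhood.
\end{proof}

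\end{document}
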